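\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Rmb}{\mathbb{R}}
\newcommand{\Cmb}{\mathbb{C}}
\newcommand{\Dmb}{\mathbb{D}}
\newcommand{\Tmb}{\mathbb{T}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Nmc}{\mathcal{N}}
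\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Wmc}{\mathcal{W}}
\newcommand{\Zmc}{\mathcal{Z}}

\title{Large Deviations for Particle Systems with\\ Arbitrary Killing Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $n$ independently moving particles is considered in which each particle is killed at rate $\lan\zeta,\mu^n(t)\ran$, where $\mu^n(t)$ is the empirical measure of the survivors. For Brownian particles and continuous $\zeta$ of sub-quadratic growth, a large deviation principle (LDP) is due to Budhiraja, Fan and Wu. Here annealed and quenched LDPs are proved with no growth, continuity or moment condition on $\zeta$, and for general particle motions. The rate function contains a new term, which is the cost of killing caused by a vanishing fraction of the particles. Necessary and sufficient conditions are found for the LDP to hold in the Skorokhod topology and for the new term to be absent. In the Brownian case, quadratic growth gives a different, explicit rate function, and super-quadratic growth gives no LDP in the Skorokhod topology. For state-dependent killing an LDP is proved under an exponential moment condition, and an example shows that it can fail without one.

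\medskip
\noindent{\bf AMS 2020 subject classifications:} Primary 60F10, 60K35; secondary 60J65, 49J45.

\noindent{\bf Keywords:} Large deviations, mean field interaction, particles with killing, quenched large deviations, relaxation, nonlocal reaction-diffusion equations.
\end{abstract}

\section{Introduction}\label{sec:intro}

This work concerns the rare events of a particle approximation for the nonlocal equation
\[
\partial_t u=\tfrac12\Delta u-\lan\zeta,u\ran\,u ,
\]
and of its analogues for other motions, when the killing function $\zeta\ge0$ is unrestricted. Take i.i.d.\ processes $Y_i$ and, independently of them, i.i.d.\ mean one exponential thresholds $X_i$. The system is defined by
\begin{equation}\label{eq:system}
\mu^n(t)=\frac1n\sum_{i=1}^n\delta_{Y_i(t)}\one_{\{X_i>H^n(t)\}},\qquad
H^n(t)=\int_0^t\lan\zeta,\mu^n(s)\ran\,ds .
\end{equation}
One can think of $\zeta(y)$ as the demand that an individual in state $y$ places on a shared resource. We call $H^n$ the hazard.

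Budhiraja, Fan and Wu \cite[Theorem 3.2]{BFW} proved that $\mu^n$ satisfies an LDP in the Skorokhod space when the $Y_i$ are standard Brownian motions in $\Rmb^d$ and $\zeta$ is continuous with $\zeta(y)\le C(1+\|y\|^p)$ for some $p<2$. Their proof uses a variational representation and weak convergence arguments; see also the survey \cite{Bud}. They point out that the growth restriction is important for their argument, and they suggest three further problems: general jump-diffusions, state-dependent killing, and a quenched LDP. We know of no later improvement of their theorem. Large deviations for mean field diffusions are studied in \cite{DG,BDF,Fis}, and with singular drifts in \cite{HHMT}. Mean field jump and default models are treated in \cite{DRST,DRW,SS}. None of these results covers \eqref{eq:system} for general $\zeta$.

The restriction $p<2$ reflects a real phenomenon. A Brownian particle reaches distance $\sqrt n$ with probability $e^{-O(n)}$. If $\zeta$ is quadratic, this one particle changes the killing rate of all the others by an amount of order one, although it is invisible in the weak limit of $\mu^n$. The limiting hazard then exceeds $\int_0^t\lan\zeta,\mu(s)\ran ds$ by a nondecreasing function $\eta$, which we call the excess hazard. We determine the cost $S(\eta)$ of this excess for every $\zeta$, and obtain the following results.
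\begin{itemize}
\item An LDP, annealed and quenched, holds for every Borel $\zeta\geq 0$ whose integral along the paths is a.s.\ finite (Theorem \ref{thm:main}). The motion can be any c\`adl\`ag process without fixed discontinuities. The topology allows the limiting hazard to jump or explode, and the rate function is the lower semicontinuous envelope of the one in \cite{BFW}.
\item The LDP holds in the Skorokhod topology if and only if a local exponential moment condition holds. The rate function of \cite{BFW} is correct if and only if $\int_0^T\zeta(Y_1(s))ds$ has all exponential moments (Theorem \ref{thm:sharp}).
\item For Brownian particles and $\zeta(y)=\|y\|^p$, the theorem of \cite{BFW} is false for every $p\ge2$. At $p=2$ it becomes true with a new explicit rate function. For $p>2$ excess hazard costs nothing and there is no LDP in the Skorokhod topology (Theorem \ref{thm:BM}).
\item For state-dependent killing, an LDP holds for Borel kernels with all exponential moments (Theorem \ref{thm:kernel}). Here some hypothesis is needed, since for a general kernel the LDP can fail even in the weak topology (Proposition \ref{prop:counter}).
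\end{itemize}
We do not characterize the state-dependent kernels for which an LDP holds, and we prove the quenched LDP only for \eqref{eq:system}.

Several ideas come from earlier work. A singular term given by a support function appears in large deviations for independent variables that lack some exponential moments; see Lynch and Sethuraman \cite{LS}, Najim \cite{Naj}, and L\'eonard and Najim \cite{LN}. That all exponential moments are needed for strong forms of Sanov's theorem is shown in \cite{Sch,WWW}. The new difficulty in \eqref{eq:system} is feedback: the exceptional particles are killed by the hazard they create. For the upper bound we maximize over each particle's killing time inside the exponential moment. For the lower bound we obtain exceptional paths and killing times by convex duality, and then choose thresholds that enforce these times. The construction is stable because a larger hazard leaves fewer survivors, which is the observation behind the uniqueness result \cite[Lemma 3.1]{BFW}. For state-dependent killing we use the exponential approximation of $U$-statistics, as in \cite{ES,LW}.

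Section \ref{sec:model} fixes the setting and Section \ref{sec:LDP} states the results. The cost $S$ is studied in Section \ref{sec:var}, and the limiting equation in Section \ref{sec:comp}. The upper and lower bounds of Theorem \ref{thm:main} occupy Sections \ref{sec:upper} and \ref{sec:lower}. Sections \ref{sec:sharp}--\ref{sec:kernel} contain the proofs of the other results.

\section{Model and notation}\label{sec:model}

For a Polish space $\mathbb S$, write $\Pmc(\mathbb S)$ and $\Mmc(\mathbb S)$ for the probability and sub-probability measures on $\mathbb S$. Both carry the weak topology, metrized by the bounded Lipschitz distance $d_{BL}$. The $i$-th marginal of a measure $\nu$ on a product space is $\nu_{(i)}$. For a function $u$ of time, $\|u\|_t\doteq\sup_{s\le t}|u(s)|$.

Fix $T<\infty$, a Polish space $E$ and a Borel function $\zeta\colon E\to[0,\infty)$. Let $\Wmc\doteq\Dmb([0,T]:E)$. The $Y_i$ have law $m\in\Pmc(\Wmc)$, with time marginals $m_t$, and the $X_i$ have the mean one exponential law $\theta$. For $\omega\in\Wmc$ let
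\[
A(t)=A(t,\omega)\doteq\int_0^{t\wedge T}\zeta(\omega_s)\,ds,\qquad t\in[0,\infty].
\]
The following is our only standing assumption.

\begin{assumption}\label{ass}
{\rm(i)} For each $t\in(0,T]$, $\omega_t=\omega_{t-}$ for $m$-a.e.\ $\omega$. {\rm(ii)} $A(T)<\infty$ for $m$-a.e.\ $\omega$.
\end{assumption}

Part (ii) ensures that \eqref{eq:system} has a unique solution, constructed from one death to the next. It is automatic if $\zeta$ is bounded on compact sets. We redefine $A\equiv0$ on the null set where it fails. Part (i) holds for diffusions, L\'evy processes and the usual jump-diffusions. No Markov property is assumed.

Let $\Dmc\doteq\Dmb([0,T]:\Mmc(E))$ with the Skorokhod topology. Let $\Dmc_w$ be the same set with the weaker metric
\[
\int_0^T d_{BL}(\pi(t),\pi'(t))\,dt+d_{BL}(\pi(T),\pi'(T)).
\]

Relative entropy is denoted by $R(\cdot\|\cdot)$. It is convex, it decreases under measurable maps, and it satisfies
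\begin{equation}\label{eq:entropy}
\int\phi\,d\nu\le R(\nu\|\gamma)+\log\int e^\phi d\gamma .
\end{equation}
Moreover, $R(\nu\|\gamma)$ is the least constant for which \eqref{eq:entropy} holds for all bounded continuous $\phi$; see \cite[Section 1.4]{DE}.

All LDPs have speed $n$, and rate functions have compact level sets. For random variables $Z^n$ in a metric space, define the \emph{decay rate} at $z$ by
\[
c(z)\doteq-\inf_{U\ni z\text{ open}}\ \limsup_{n\to\infty}\frac1n\log\Pbf(Z^n\in U).
\]
We use three facts from \cite{DZ}.
\begin{enumerate}
\item[(F1)] Suppose $Z^n$ is exponentially tight, $c\ge J$, and $\liminf\frac1n\log\Pbf(Z^n\in U)\ge-J(z)$ for every $z$ and every open $U\ni z$. Then $J$ is a rate function and $Z^n$ satisfies the LDP with rate function $J$ (Theorem 4.1.11 and Lemma 1.2.18).
\item[(F2)] The contraction principle applies to measurable maps that are continuous at every point where the rate function is finite (Theorem 4.2.1 and Remark (c) after it).
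\item[(F3)] Empirical measures of i.i.d.\ variables in a Polish space are exponentially tight, and satisfy the LDP with relative entropy as rate function (Sanov's theorem, Section 6.2).
\end{enumerate}

\section{Large deviation principle}\label{sec:LDP}

\subsection{Canonical space and the hazard equation}

Let $\Smc\doteq\Wmc\times\Rmb_+$, with coordinates $(\omega,x)$, and put
\[
\Gamma_0\doteq m\otimes\theta,\qquad \Gamma^n\doteq\frac1n\sum_{i=1}^n\delta_{(Y_i,X_i)} .
\]
Let $\Hmc$ be the set of nondecreasing right continuous functions $h\colon[0,T]\to[0,\infty]$. We say that $h_k\to h$ if $h_k(t)\to h(t)$ at $t=T$ and at every continuity point $t\in(0,T)$ of $h$. By Helly's theorem $\Hmc$ is compact and metrizable. Its subset $\Hmc_f$ of finite functions is identified with the finite measures $dh$ on $[0,T]$, with mass $h(0)$ at $0$. On $\Hmc_f$ the topology is that of weak convergence. Let
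\[
\tau_h(x)\doteq\inf\{t\in[0,T]:h(t)\ge x\},\qquad\inf\emptyset\doteq\infty .
\]
For $(\Gamma,h)\in\Zmc\doteq\Pmc(\Smc)\times\Hmc$ define
\[
\pi_{\Gamma,h}(t)\doteq\int\delta_{\omega_t}\one_{\{x>h(t)\}}\,d\Gamma,\qquad
a_{\Gamma,h}(t)\doteq\int A(t\wedge\tau_h(x))\,d\Gamma .
\]
Then $\pi_{\Gamma,h}\in\Dmc$. If $\Gamma\ll\Gamma_0$, and a.s.\ if $\Gamma=\Gamma^n$, we have $a_{\Gamma,h}(t)=\int_0^t\lan\zeta,\pi_{\Gamma,h}(s)\ran ds$. Thus \eqref{eq:system} says that $H^n=a_{\Gamma^n,H^n}$ and $\mu^n=\pi_{\Gamma^n,H^n}$. In the limit an excess hazard $\eta\in\Hmc$ appears, and the equation becomes
\begin{equation}\label{eq:hazard}
h(t)=a_{\Gamma,h}(t)+\eta(t),\qquad t\in[0,T].
\end{equation}
Whenever $a_{\Gamma,h}\le h$, the function $a_{\Gamma,h}$ is continuous with values in $[0,\infty]$. Indeed, it is left continuous, finite as long as $h$ is finite, and constant once $h$ is infinite.

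\subsection{Rate function and statement of the LDP}

For $f\in\Cmb([0,T]:\Rmb)$ let
\[
Z_f(\omega)\doteq\max_{0\le t\le T}\int_0^tf\,dA\ \ge0,\qquad
\Kmc\doteq\Big\{f:\int e^{Z_f}dm<\infty\Big\}.
\]
The cost of an excess hazard $\eta\in\Hmc$ is
\begin{equation}\label{eq:S}
S(\eta)\doteq\sup_{\ell<\infty}\ \sup_{f\in\Kmc}\int_{[0,T]}f\,d(\eta\wedge\ell).
\end{equation}
For finite $\eta$ this equals $\sup_{f\in\Kmc}\int f\,d\eta$, by Lemma \ref{lem:S} below. With $\inf\emptyset=\infty$, define
\begin{align*}
\Imc(\Gamma,h)&\doteq R(\Gamma\|\Gamma_0)+\inf\{S(\eta):\eta\in\Hmc\text{ satisfies \eqref{eq:hazard}}\},\\
\bar I(\pi)&\doteq\inf\{\Imc(\Gamma,h):\pi_{\Gamma,h}=\pi\}.
\end{align*}
Equivalently, $\bar I(\pi)$ is the infimum of $R(\Gamma\|\Gamma_0)+S(\eta)$ over all $(\Gamma,\eta)$ such that
\begin{equation}\label{eq:pi}
\pi(t)=\int\delta_{\omega_t}\one_{\{x>\int_0^t\lan\zeta,\pi(s)\ran ds+\eta(t)\}}\,d\Gamma,\qquad t\in[0,T].
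\end{equation}
Let $I(\pi)$ be the same infimum restricted to $\eta=0$.

For Brownian particles, $I$ is the rate function of \cite{BFW}. There the cost is written as the entropy of the threshold plus the energy of a drift. By the chain rule and the representation of entropy on Wiener space \cite{Fol,Leh}, the least such cost that produces a given law $\Gamma$ of path and threshold is $R(\Gamma\|\Gamma_0)$.

Our main result needs nothing beyond Assumption \ref{ass}.

\begin{theorem}\label{thm:main}
{\rm(a)} The sequence $(\Gamma^n,H^n)$ satisfies the LDP in $\Zmc$ with rate function $\Imc$.

{\rm(b)} The sequence $\mu^n$ satisfies the LDP in $\Dmc_w$ with rate function $\bar I$, and $\bar I$ is the lower semicontinuous envelope of $I$ on $\Dmc_w$.

{\rm(c)} For a.e.\ realization of $X=(X_i)_{i\ge1}$, both LDPs hold under $\Pbf(\cdot\,|X)$. The rate functions are obtained by adding the constraint $\Gamma_{(2)}=\theta$.
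\end{theorem}

Consider the following two conditions, of which the second is stronger:
\begin{align}
&\text{for each $\lambda>0$ there is $\delta>0$ such that }\int e^{\lambda(A(t+\delta)-A(t))}dm<\infty\text{ for all }t;\label{eq:loc}\\
&\int e^{\lambda A(T)}dm<\infty\text{ for each }\lambda>0.\label{eq:all}
\end{align}

\begin{theorem}\label{thm:sharp}
{\rm(a)} If \eqref{eq:loc} holds, then the annealed and quenched LDPs for $\mu^n$ hold in $\Dmc$. If \eqref{eq:loc} fails, then there is no function $\Dmc\to[0,\infty]$ with which $\mu^n$ satisfies the large deviation upper and lower bounds in $\Dmc$.

{\rm(b)} $\bar I=I$ if and only if \eqref{eq:all} holds.

Consequently, $\mu^n$ satisfies the LDP in $\Dmc$ with rate function $I$ if and only if \eqref{eq:all} holds.
\end{theorem}

\begin{theorem}\label{thm:BM}
Let the $Y_i$ be standard Brownian motions in $\Rmb^d$. Suppose $\zeta$ is locally bounded and $\zeta(y)/\|y\|^2\to c\in[0,\infty]$ as $\|y\|\to\infty$.

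{\rm(a)} If $c=0$, then $\mu^n$ satisfies the LDP in $\Dmc$ with rate function $I$.

{\rm(b)} If $0<c<\infty$, then $\mu^n$ satisfies the LDP in $\Dmc$ with rate function $\bar I\ne I$, and
\begin{equation}\label{eq:Squad}
S(\eta)=\frac1{2c}\inf_{(r,v)}\int_0^Tv(t)^2\,dt .
\end{equation}
The infimum is over $r,v\colon[0,T]\to\Rmb_+$ with $\eta(t)=\int_0^tr^2ds$, $r(0)=0$ and $r(t)-r(s)\le\int_s^tv\,du$ for all $s<t$. In particular, if such an $r$ is absolutely continuous, then $S(\eta)=\frac1{2c}\int_0^T(\dot r^+)^2dt$.

{\rm(c)} If $c=\infty$, then $S\equiv0$, and $\mu^n$ satisfies no LDP in $\Dmc$.
\end{theorem}

Only increases of $r$ are charged in \eqref{eq:Squad}, because a decrease can be produced at no cost by killing exceptional particles.

\subsection{State-dependent killing}

Let $\kappa\colon E\times E\to[0,\infty)$ be Borel, and replace \eqref{eq:system} by
\begin{equation}\label{eq:ksystem}
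\mu^n(t)=\frac1n\sum_{i=1}^n\delta_{Y_i(t)}\one_{\{X_i>\int_0^t\lan\kappa(Y_i(s),\cdot),\,\mu^n(s)\ran ds\}} .
\end{equation}

\begin{theorem}\label{thm:kernel}
Suppose that Assumption \ref{ass}{\rm(i)} holds and that
\begin{equation}\label{eq:kmom}
\Ebf\exp\Big(\lambda\int_0^T\kappa(Y_1(s),Y_j(s))\,ds\Big)<\infty\qquad\text{for all }\lambda>0\text{ and }j=1,2 .
\end{equation}
Then the solution of \eqref{eq:ksystem} satisfies the LDP in $\Dmc$ with rate function
\[
I_\kappa(\pi)\doteq\inf\Big\{R(\Gamma\|\Gamma_0):\ \pi(t)=\int\delta_{\omega_t}\one_{\{x>\int_0^t\lan\kappa(\omega_s,\cdot),\pi(s)\ran ds\}}d\Gamma\ \text{ for all }t\Big\}.
\]
\end{theorem}

For $\kappa(y,y')=\zeta(y')$, condition \eqref{eq:kmom} is the necessary and sufficient condition \eqref{eq:all}. The kernel may vanish and may be singular. For Brownian particles, \eqref{eq:kmom} holds for $\|y-y'\|^p$ with $0\le p<2$. By Khas'minskii's lemma it also holds for $\|y-y'\|^{-\beta}\one_{\{y\ne y'\}}$ with $0<\beta<2\wedge d$.

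\begin{proposition}\label{prop:counter}
For Brownian particles in $\Rmb^d$ and $T=2$, there is a locally bounded Borel kernel $\kappa$ for which the solution of \eqref{eq:ksystem} satisfies no LDP in $\Dmc_w$, and hence none in $\Dmc$.
\end{proposition}

\section{A variational representation for the excess cost}\label{sec:var}

\begin{lemma}\label{lem:S}
The function $S$ is lower semicontinuous on $\Hmc$ and positively homogeneous, and $S(\eta\wedge\ell)\le S(\eta)$. For $\eta\in\Hmc_f$ we have $S(\eta)=\sup_{f\in\Kmc}\int f\,d\eta$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{eq:S}, since $\eta\mapsto\int f\,d(\eta\wedge\ell)$ is continuous. For finite $\eta$ we can write $d(\eta\wedge\ell)=\chi\,d\eta$, where $\chi$ equals $1$ before $\tau_\eta(\ell)$, lies in $[0,1]$ at that time, and equals $0$ afterwards. This $\chi$ is a pointwise limit of continuous nonincreasing functions $\chi_k\colon[0,T]\to[0,1]$. The second mean value theorem gives $Z_{f\chi_k}\le Z_f$, so $f\chi_k\in\Kmc$ whenever $f\in\Kmc$. Hence $\int f\,d(\eta\wedge\ell)\le\sup_{g\in\Kmc}\int g\,d\eta$. The reverse inequality follows on taking $\ell\geq\eta(T)$.
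\end{proof}

A measure $\nu\in\Pmc(\Wmc\times[0,T])$ describes a path $\omega$ together with a killing time $\sigma$. The mean hazard that it generates is
\[
\eta_\nu(t)\doteq\int A(t\wedge\sigma)\,d\nu .
\]
If $\eta_\nu$ is finite or $f\ge0$, then \eqref{eq:entropy} gives
\begin{equation}\label{eq:nuineq}
\int f\,d\eta_\nu\le R(\nu_{(1)}\|m)+\log\int e^{Z_f}dm .
\end{equation}
We call a measure \emph{regular} if $A(T)$ is essentially bounded under it. Let $\Nmc$ be the set of regular $\nu$. The next result says that any fraction $\alpha$ of the particles can generate the excess $\eta$ at cost at most $S(\eta)$.

\begin{proposition}\label{prop:dual}
Let $\eta\in\Hmc_f$ with $S(\eta)<\infty$, and let $\alpha\in(0,1)$. There are $\nu_k\in\Nmc$ such that $\alpha\eta_{\nu_k}\to\eta$ and $\limsup_k\alpha R((\nu_k)_{(1)}\|m)\le S(\eta)$.
\end{proposition}

\begin{proof}
On the finite signed measures on $[0,T]$, with the weak$^*$ topology, define
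\[
\Psi(\eta')\doteq\inf\{R(\nu_{(1)}\|m):\nu\in\Nmc,\ \eta_\nu=\eta'\}.
\]
This function is convex, nonnegative and not identically infinite. Fix a continuous $f$. Choose $\nu_{(1)}$ proportional to $e^{Z_f}\one_{\{A(T)\le K\}}m$, and let $\sigma$ be the first time at which the maximum defining $Z_f$ is attained. This choice shows that the convex conjugate satisfies $\Psi^*(f)\ge\log\int_{\{A(T)\le K\}}e^{Z_f}dm$. Letting $K\to\infty$, we find that $\Psi^*\ge0$ everywhere and $\Psi^*=\infty$ outside $\Kmc$. Therefore
\[
\Psi^{**}(\eta/\alpha)\le\sup_{f\in\Kmc}\int f\,d\eta/\alpha=S(\eta)/\alpha .
\]
By the Fenchel--Moreau theorem, $\Psi^{**}$ is the lower semicontinuous envelope of $\Psi$. Now $\Psi$ is infinite off the cone of nonnegative measures, and the topology is metrizable on that cone. So the value of the envelope is attained along a sequence.
\end{proof}

\begin{lemma}\label{lem:moments}
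{\rm(a)} Under \eqref{eq:all}, $S(\eta)=\infty$ for all $\eta\ne0$.

{\rm(b)} Under \eqref{eq:loc}, every $\eta$ with $S(\eta)<\infty$ is finite and continuous, with $\eta(0)=0$.

{\rm(c)} If \eqref{eq:all} fails, then $S(\eta)<\infty$ for some nonzero $\eta\in\Hmc_f$. If \eqref{eq:loc} fails, then $\eta$ can be chosen so that $d\eta$ has an atom.
\end{lemma}

\begin{proof}
Under \eqref{eq:all} every constant belongs to $\Kmc$, which gives (a).

Under \eqref{eq:loc}, H\"older's inequality shows that $\Kmc$ contains a positive constant, so $\eta$ is finite. For any $t$ and $\lambda$, the set $\Kmc$ also contains a narrow nonnegative tent function with value $\lambda$ at $t$. Thus $S(\eta)\ge\lambda\,d\eta(\{t\})$, which gives (b).

For (c), suppose $J_k\subset[0,T]$ are intervals and $\lambda_k$ is a bounded sequence with $\int e^{\lambda_kdA(J_k)}dm=\infty$. Then there are $r_k\ge k$ with $m(dA(J_k)>r_k)\ge e^{-2\lambda_kr_k}$. Under $\nu_k$, let $\omega$ have law $m$ conditioned on this event, and let $\sigma$ be the first time at which $dA(J_k\cap[0,\sigma])=r_k$. The measure $\eta_k\doteq\eta_{\nu_k}/r_k$ gives mass one to $J_k$. By \eqref{eq:nuineq}, for $f\in\Kmc$,
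\begin{equation}\label{eq:etak}
\int f\,d\eta_k\le2\lambda_k+\frac1{r_k}\log\int e^{Z_f}dm,
\end{equation}
provided $\eta_k$ is finite or $f\geq0$. If $J_k=[0,T]$, then $\eta_k(T)=1$. If $\Kmc$ contains a positive constant, then $\eta_k(T)$ is bounded by \eqref{eq:etak}. In either case a subsequence converges to some $\eta\in\Hmc_f$ with $S(\eta)\le2\limsup\lambda_k$.

If \eqref{eq:all} fails, take $J_k=[0,T]$ and a constant $\lambda_k$. Suppose now that \eqref{eq:loc} fails. If $\Kmc$ contains a positive constant, take a constant $\lambda_k$ and intervals $J_k$ that shrink to a point $t_0$. Then $d\eta(\{t_0\})\ge1$. Otherwise take $J_k=[0,T]$ and $\lambda_k=1/k$, which gives $\eta\neq0$ with $S(\eta)=0$. As $N\to\infty$, $(N\eta)\wedge1$ converges to the unit mass at the leftmost point of the support of $d\eta$. By Lemma \ref{lem:S} this unit mass has zero cost.
\end{proof}

\section{Continuity and comparison properties}\label{sec:comp}

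The map $\omega\mapsto A(\cdot,\omega)\in\Cmb([0,T]:\Rmb)$ is Borel. Hence $\Wmc$ has a finer Polish topology, with the same Borel sets, in which this map is continuous \cite[Theorem 13.11]{Kec}. We use the finer topology in Sections \ref{sec:comp}--\ref{sec:sharp}. An LDP for it implies the same LDP for the original topology.

Call $x<\infty$ a \emph{flat level} of $h$ if $h=x$ on an interval of positive length. There are at most countably many flat levels. For $K\in\mathbb N$ choose a continuous $\chi_K$ with $\one_{[0,K]}\le\chi_K\le\one_{[0,K+1]}$. For $L\in(0,\infty]$ set
\[
a^{K,L}_{\Gamma,h}(t)\doteq\int\chi_K(A(T))\,A(t\wedge\tau_h(x\wedge L))\,d\Gamma .
\]

\begin{lemma}\label{lem:cont}
Suppose $(\Gamma_k,h_k)\to(\Gamma,h)$ in $\Zmc$ and $\Gamma\ll\Gamma_0$.

{\rm(a)} If $L$ is not a flat level of $h$, then $a^{K,L}_{\Gamma_k,h_k}\to a^{K,L}_{\Gamma,h}$ uniformly.

{\rm(b)} If $t_k\to t$ and $h_k(t_k)\to h(t)$, then $\pi_{\Gamma_k,h_k}(t_k)\to\pi_{\Gamma,h}(t)$. In particular $\pi_{\Gamma_k,h_k}\to\pi_{\Gamma,h}$ in $\Dmc_w$. The convergence is uniform if $h$ is continuous and $h(0)=0$.
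\end{lemma}

\begin{proof}
If $x_k\to x$ and $x$ is not a flat level of $h$, then
\[
T\wedge\tau_{h_k}(x_k)=\int_0^T\one_{\{x_k>h_k(s)\}}ds\to T\wedge\tau_h(x).
\]
For $\Gamma$-a.e.\ $(\omega,x)$, the number $x\wedge L$ is not a flat level. The extended continuous mapping theorem therefore gives (a) for each $t$. The convergence is uniform because the functions are monotone and the limit is continuous.

The same theorem gives the first claim in (b), since $\Gamma$-a.s.\ $x\ne h(t)$ and $\omega$ is continuous at $t$. Convergence in $\Dmc_w$ follows by bounded convergence. If $h$ is continuous and $h(0)=0$, then $h_k(t_k)\to h(t)$ whenever $t_k\to t$, which gives uniform convergence.
\end{proof}

\begin{lemma}\label{lem:exist}
If $\Gamma\ll\Gamma_0$ is regular and $\eta\in\Hmc_f$, then \eqref{eq:hazard} has a solution $h\in\Hmc_f$.
\end{lemma}

\begin{proof}
Consider the functions $u$ with $u(0)=0$ and $0\le u(t)-u(s)\le\int(A(t)-A(s))d\Gamma$ for $s<t$. They form a compact convex subset of $\Cmb([0,T]:\Rmb)$. The map $u\mapsto a_{\Gamma,u+\eta}$ preserves this set, and it is continuous by Lemma \ref{lem:cont}(a) with $L=\infty$ and $K$ large. Schauder's theorem gives a fixed point $u$, and we take $h=u+\eta$.
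\end{proof}

Let $\lambda_\Gamma(s,y)\doteq\int\zeta(\omega_s)\one_{\{x>y\}}d\Gamma$, so that $a_{\Gamma,h}(t)=\int_0^t\lambda_\Gamma(s,h(s))ds$. This function is nonincreasing in $y$. The next estimate rests on that fact alone, and its constants do not depend on $\Gamma$.

\begin{lemma}\label{lem:compare}
Let $\Gamma$ be concentrated on paths with $\int_0^T\zeta(\omega_s)ds<\infty$, and let $\int A(T)d\Gamma<\infty$. Suppose $g=a_{\Gamma,g}+\eta$ with $\eta\in\Hmc_f$. Let $G\in\Hmc$ be finite on $[0,t]$ and let $\eps\ge0$. Suppose $u$ is absolutely continuous, $u(0)=0$, and
\begin{equation}\label{eq:sandwich}
\lambda_\Gamma(s,G(s)+\eps)\le\dot u(s)\le\lambda_\Gamma(s,G(s)-\eps)\quad\text{for a.e. }s\le t .
\end{equation}
Then $\|g-G\|_t\le\eps+2\|G-u-\eta\|_t$.
\end{lemma}

\begin{proof}
Put $\beta\doteq\|G-u-\eta\|_t$ and $D\doteq a_{\Gamma,g}-u$, so that $|g-G-D|\le\beta$ on $[0,t]$. Where $D>\eps+\beta$ we have $g>G+\eps$, and hence $\dot D\le0$ a.e. Since $D$ is absolutely continuous and $D(0)=0$, it follows that $D\le\eps+\beta$. In the same way $D\ge-\eps-\beta$.
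\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

Let $c$ be the decay rate of $(\Gamma^n,H^n)$ at a point $(\Gamma,h)$. We prove that
\begin{equation}\label{eq:upper}
c\ge\Imc(\Gamma,h).
\end{equation}
We may assume $c<\infty$. By (F3), $R(\Gamma\|\Gamma_0)\le c$, and so $\Gamma\ll\Gamma_0$.

Fix $K$, and fix $L<\infty$ that is not a flat level of $h$. Since $H^n\wedge L=H^n(\cdot\wedge\tau_{H^n}(L))$, we have a.s.
\[
\eta_n^{K,L}\doteq H^n\wedge L-a^{K,L}_{\Gamma^n,H^n}
=\int\big(1-\chi_K(A(T))\big)A\big(\cdot\wedge\tau_{H^n}(x\wedge L)\big)\,d\Gamma^n .
\]
Thus $d\eta_n^{K,L}$ is a nonnegative measure. Whatever the killing times are, for $f\in\Kmc$ it satisfies
\begin{equation}\label{eq:pathwise}
\int f\,d\eta_n^{K,L}\le\lan Z_{f,K},\Gamma^n\ran,\qquad Z_{f,K}\doteq\big(1-\chi_K(A(T))\big)Z_f .
\end{equation}

By Lemma \ref{lem:cont}(a), the signed measure $d(h'\wedge L-a^{K,L}_{\Gamma',h'})$ is weakly continuous in $(\Gamma',h')$ at $(\Gamma,h)$. Write $\eta^{K,L}\doteq h\wedge L-a^{K,L}_{\Gamma,h}$. Because $c<\infty$, every neighborhood of $(\Gamma,h)$ has positive probability for some $n$. Hence $d\eta^{K,L}$ is a weak limit of nonnegative measures, and is nonnegative.

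Let $\phi$ be bounded and continuous on $\Smc$, and let $\eps>0$. When $(\Gamma^n,H^n)$ lies in a small enough neighborhood of $(\Gamma,h)$, \eqref{eq:pathwise} gives
\[
\lan\phi+Z_{f,K},\Gamma^n\ran\ge\lan\phi,\Gamma\ran+\int f\,d\eta^{K,L}-\eps .
\]
The left side is an average of i.i.d.\ variables. The exponential Chebyshev inequality, followed by $\eps\to0$, yields
\[
c\ge\lan\phi,\Gamma\ran+\int f\,d\eta^{K,L}-\log\int e^{\phi+Z_{f,K}}d\Gamma_0 .
\]

Now let $K\to\infty$. As $f\in\Kmc$, the last term converges to $\log\int e^\phi d\Gamma_0$ by dominated convergence. The measures $da^{K,L}_{\Gamma,h}$ increase to $da_{\Gamma,h}(\cdot\wedge\tau_h(L))$ and have mass at most $L$. So $d\eta^{K,L}$ converges in total variation to $d\eta^L$, where $\eta^L\in\Hmc_f$ satisfies
\begin{equation}\label{eq:etaL}
h\wedge L=a_{\Gamma,h}(\cdot\wedge\tau_h(L))+\eta^L .
\end{equation}
Taking suprema over $\phi$ and $f$, we obtain $c\ge R(\Gamma\|\Gamma_0)+S(\eta^L)$.

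Finally let $L\to\infty$ along a sequence for which $\eta^L$ converges in the compact space $\Hmc$, say to $\eta$. By monotone convergence, the first term on the right of \eqref{eq:etaL} increases to $a_{\Gamma,h}$. Therefore $a_{\Gamma,h}\le h$, so $a_{\Gamma,h}$ is continuous. Equation \eqref{eq:hazard} holds at $T$ and at the continuity points of $\eta$ in $(0,T)$, and then everywhere by right continuity. Lower semicontinuity of $S$ gives $c\ge R(\Gamma\|\Gamma_0)+S(\eta)$. This proves \eqref{eq:upper}.\qed

\section{Large deviation lower bound}\label{sec:lower}

The main step is to remove the excess hazard by changing the law of a small fraction of the particles. Fix $K_0$ with $m(A(T)\le K_0)\ge1/2$, and let $\hat m\doteq m(\cdot\,|A(T)\le K_0)$.

\begin{proposition}\label{prop:approx}
Let $\Imc(\Gamma,h)<\infty$, let $U\ni(\Gamma,h)$ be open, and let $\delta>0$. There is $(\hat\Gamma,\hat h)\in U$ such that $\hat\Gamma$ is regular, $\hat h=a_{\hat\Gamma,\hat h}$, and $R(\hat\Gamma\|\Gamma_0)\le\Imc(\Gamma,h)+\delta$. If $\Gamma_{(2)}=\theta$, then we can take $\hat\Gamma_{(2)}=\theta$.
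\end{proposition}

\begin{proof}
Fix $\eta$ that satisfies \eqref{eq:hazard} with $S(\eta)<\infty$. It suffices to prove the claim with $R(\Gamma\|\Gamma_0)+S(\eta)$ in place of $\Imc(\Gamma,h)$. Let $g\doteq d\Gamma/d\Gamma_0$.

\emph{Step 1. Truncation.} Define $\Gamma_K$ as follows. Sample $(\omega,x)$ from $\Gamma$. If $A(T)>K$, replace $\omega$ by an independent sample from $\hat m$. Then, with probability $1/K$, replace the whole pair by a sample from $\hat m\otimes\theta$. The measure $\Gamma_K$ is regular, it dominates $K^{-1}\hat m\otimes\theta$, and its second marginal is $\theta$ if that of $\Gamma$ is.

The density of $\Gamma_K$ converges a.e.\ to $g$. It is bounded by $g+2\,d\Gamma_{(2)}/d\theta+2$, which lies in $L\log L(\Gamma_0)$. Hence $\Gamma_K\to\Gamma$ in total variation and $R(\Gamma_K\|\Gamma_0)\to R(\Gamma\|\Gamma_0)$.

By Lemma \ref{lem:exist} there is $h_K$ with $h_K=a_{\Gamma_K,h_K}+\eta\wedge K$. We claim that $h_K\to h$ pointwise. Suppose first that $h(t)<\infty$. Then $a_{\Gamma,h}(t)<\infty$, and $\|a_{\Gamma_K,h}-a_{\Gamma,h}\|_t\to0$ by dominated convergence. For $K\ge\eta(t)$, Lemma \ref{lem:compare} with $G=h$, $u=a_{\Gamma_K,h}$ and $\eps=0$ gives
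\[
\|h_K-h\|_t\le2\|a_{\Gamma_K,h}-a_{\Gamma,h}\|_t\to0 .
\]
Suppose next that $h(t)=\infty$. If $\eta(t)=\infty$, then $h_K(t)\ge K$. Otherwise $a_{\Gamma,h}(t)=\infty$. In that case $h(s)\ge a_{\Gamma,h}(s)\uparrow\infty$ as $s$ increases to the first time at which $h$ is infinite. The first case and monotonicity then give $h_K(t)\to\infty$.

Since $S(\eta\wedge K)\le S(\eta)$, we may assume from now on that $\Gamma$ is regular, that $h$ and $\eta$ are finite, and that $\Gamma\ge\delta_0\,\hat m\otimes\theta$ for some $\delta_0>0$.

\emph{Step 2. Exceptional particles.} Fix $\eps>0$ and put $C\doteq e^{h(T)+1}/(1-e^{-\eps})$. Fix $\alpha\in(0,\delta_0/C)$ and take $\nu_k$ from Proposition \ref{prop:dual}. The continuous functions
\[
G_k\doteq a_{\Gamma,h}+\alpha\eta_{\nu_k}
\]
converge to $h$ in $\Hmc$. Take $k$ so large that $G_k(T)\le h(T)+1$.

Sample $(\omega,\sigma)$ from $\nu_k$, and then sample $x$ from $\theta$ conditioned on $[G_k(\sigma),G_k(\sigma)+\eps]$. Let $\Gamma^e_k$ be the law of $(\omega,x)$ and $\gamma_k$ the law of $x$. The conditional density of $x$ with respect to $\theta$ is at most $C$. Hence
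\[
\frac{d\gamma_k}{d\theta}\le C,\qquad R(\Gamma^e_k\|\Gamma_0)\le R((\nu_k)_{(1)}\|m)+\log C .
\]
In particular $\Gamma^b_k\doteq\Gamma-\alpha\,\hat m\otimes\gamma_k$ is a nonnegative measure. Define
\[
\hat\Gamma_k\doteq\Gamma^b_k+\alpha\Gamma^e_k .
\]
This is a regular probability measure. It has the same second marginal as $\Gamma$, and $\|\hat\Gamma_k-\Gamma\|_{TV}\le2\alpha$.

The density of $\Gamma^b_k$ lies between $(g-2\alpha C)^+$ and $g$. By dominated convergence, $R(\Gamma^b_k/(1-\alpha)\|\Gamma_0)\to R(\Gamma\|\Gamma_0)$ as $\alpha\to0$, uniformly in $k$. Convexity of relative entropy now gives, for fixed $\eps$,
\begin{equation}\label{eq:cost}
\limsup_{\alpha\to0}\limsup_{k\to\infty}R(\hat\Gamma_k\|\Gamma_0)\le R(\Gamma\|\Gamma_0)+S(\eta).
\end{equation}

\emph{Step 3. The resulting hazard.} By Lemma \ref{lem:exist} there is $\hat h_k$ with $\hat h_k=a_{\hat\Gamma_k,\hat h_k}$. Since $G_k$ is nondecreasing, an exceptional particle satisfies
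\[
\one_{\{x>G_k(s)+\eps\}}\le\one_{\{s<\sigma\}}\le\one_{\{x>G_k(s)-\eps\}},\qquad s\le T .
\]
It follows that $u_k\doteq a_{\Gamma^b_k,G_k}+\alpha\eta_{\nu_k}$ satisfies \eqref{eq:sandwich} for the measure $\hat\Gamma_k$ and the function $G_k$. Moreover,
\[
\|G_k-u_k\|_T\le\|a_{\Gamma,h}-a_{\Gamma,G_k}\|_T+\alpha K_0,
\]
and the first term on the right tends to $0$ by Lemma \ref{lem:cont}(a). Lemma \ref{lem:compare} gives
\[
\limsup_{k\to\infty}\|\hat h_k-G_k\|_T\le\eps+2\alpha K_0 .
\]
Choose $\eps$ small, then $\alpha$ small, and then $k$ large. Then $(\hat\Gamma_k,\hat h_k)\in U$, and \eqref{eq:cost} gives the required bound on the entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $(\Gamma,h)$, $U$, $\delta$ and $(\hat\Gamma,\hat h)$ be as in Proposition \ref{prop:approx}, and put $\hat g\doteq d\hat\Gamma/d\Gamma_0$. Under $\hat\Pbf$, let the pairs $(Y_i,X_i)$ be i.i.d.\ with law $\hat\Gamma$. By the strong law, $\hat\Pbf$-a.s.\ we have $\Gamma^n\to\hat\Gamma$ and $a_{\Gamma^n,\hat h}\to\hat h$. The latter convergence is uniform, by monotonicity and the continuity of $\hat h$. Lemma \ref{lem:compare} then gives
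\[
\|H^n-\hat h\|_T\le2\|a_{\Gamma^n,\hat h}-\hat h\|_T\to0 .
\]
Therefore, $\hat\Pbf$-a.s., the event
\[
\Emc_n\doteq\Big\{(\Gamma^n,H^n)\in U,\ \ \prod_{i=1}^n\hat g(Y_i,X_i)\le e^{n(\Imc(\Gamma,h)+2\delta)}\Big\}
\]
occurs for all large $n$. Changing measure, we get
\begin{equation}\label{eq:tilt}
\Pbf(\Emc_n)\ge e^{-n(\Imc(\Gamma,h)+2\delta)}\,\hat\Pbf(\Emc_n).
\end{equation}
This is the lower bound required in (F1), and \eqref{eq:upper} is the upper bound. Exponential tightness follows from (F3) and the compactness of $\Hmc$.

(b) The LDP follows from (a), (F2) and Lemma \ref{lem:cont}(b). In particular $\bar I$ is lower semicontinuous, and clearly $\bar I\le I$. If $\bar I(\pi)<\infty$, then Proposition \ref{prop:approx} and Lemma \ref{lem:cont}(b) provide $\pi_k\to\pi$ with $\limsup I(\pi_k)\le\bar I(\pi)$. So $\bar I$ is the envelope of $I$.

(c) For any sequence of events $\Emc'_n$, Markov's inequality and the Borel--Cantelli lemma show that a.s.\ $\Pbf(\Emc'_n|X)\le n^2\Pbf(\Emc'_n)$ for all large $n$. Apply this to the sets of a countable base of $\Zmc$, and to the complements of a sequence of compact sets that gives exponential tightness. Then \eqref{eq:upper} and exponential tightness hold under $\Pbf(\cdot\,|X)$ for a.e.\ $X$. Since $\Gamma^n_{(2)}\to\theta$ a.s., the conditional decay rate is infinite wherever $\Gamma_{(2)}\ne\theta$.

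If $\Gamma_{(2)}=\theta$, choose $\hat\Gamma_{(2)}=\theta$. Then $X$ has the same law under $\Pbf$ and $\hat\Pbf$, and $\hat g(\cdot,x)$ is the conditional density of the path. Hence \eqref{eq:tilt} also holds conditionally on $X$, and $\hat\Pbf(\Emc_n|X)\to1$ for a.e.\ $X$. It is enough to use this for basic open sets $U$ and, in each of them, for a sequence of points that minimizes the quenched rate function. Only countably many null sets arise. The result follows from (F1) and (F2).
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Suppose \eqref{eq:loc} holds. By Lemma \ref{lem:moments}(b), $\Imc(\Gamma,h)<\infty$ implies that $h$ is continuous and $h(0)=0$. The LDPs in $\Dmc$ then follow from Theorem \ref{thm:main}, Lemma \ref{lem:cont}(b) and (F2).

Suppose \eqref{eq:loc} fails. By Lemma \ref{lem:moments}(c), choose $\eta\in\Hmc_f$ with $S(\eta)<\infty$ and with an atom at some $t_0$. Let $\Gamma\doteq\hat m\otimes\theta$ and let $h$ solve \eqref{eq:hazard}. Then $c\doteq\Imc(\Gamma,h)<\infty$. The total mass of $\pi_{\Gamma,h}(t)$ is $e^{-h(t)}$, and
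\[
2\eps\doteq e^{-h(t_0-)}-e^{-h(t_0)}>0,\qquad\text{where }h(0-)\doteq0 .
\]
For $\pi\in\Dmc$, let $j(\pi)$ be the size of the largest jump of $t\mapsto\pi(t)(E)$. Let $w_k(\pi)$ be the oscillation of this function on $[t_0-1/k,t_0+1/k]\cap[0,T]$. The function $j$ is continuous on $\Dmc$, and $j(\mu^n)\in\{0,1/n\}$ a.s.

By Lemma \ref{lem:cont}(b) and the fact that $\mu^n(0)(E)=1$, we have $w_k(\mu^n)\ge\eps$ whenever $(\Gamma^n,H^n)$ lies in a suitable neighborhood of $(\Gamma,h)$. Theorem \ref{thm:main}(a) thus provides $n_k\uparrow\infty$ such that
\[
\Pbf(\mu^{n_k}\in F_k)\ge e^{-(c+1)n_k},\qquad F_k\doteq\{j=1/n_k,\ w_k\ge\eps\}.
\]
Let $F$ be the closure of $\bigcup_kF_k$. We claim that $j>0$ on $F$. A point of $F$ with $j=0$ would be a limit of paths in $F_k$ with $k\to\infty$. Their total masses would converge uniformly to a continuous function, contrary to $w_k\ge\eps$.

Suppose the large deviation bounds hold in $\Dmc$ with some function $I'$. Each $\pi\in F$ has the open neighborhood $\{j>j(\pi)/2\}$, which has probability zero for large $n$. The lower bound forces $I'=\infty$ on $F$. The upper bound for $F$ then contradicts the last display.

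(b) Under \eqref{eq:all}, Lemma \ref{lem:moments}(a) gives $\bar I=I$. If $I(\pi)<\infty$, then the total mass of $\pi$ is continuous and starts at $1$. So if \eqref{eq:loc} fails, the path $\pi_{\Gamma,h}$ from part (a) has $\bar I<\infty=I$.

It remains to treat the case where \eqref{eq:loc} holds and \eqref{eq:all} fails. Then $b(t)\doteq\int A(t)dm$ is finite. By Lemma \ref{lem:moments} there is a finite, continuous, nonzero $\eta$ with $\eta(0)=0$ and $S(\eta)<\infty$. Choose $N$ with $(N-1)\eta(T)>S(\eta)$, and define
\[
M\doteq e^{-N(b+\eta)},\qquad\pi(t)\doteq M(t)\,m_t,\qquad a(t)\doteq\int_0^tM\,db=\int_0^t\lan\zeta,\pi(s)\ran ds .
\]
For $\eps\ge0$ let $h_\eps\doteq a+\eps\eta$. Let $q$ and $p_\eps$ be the laws on $[0,T]\cup\{\infty\}$ with survival functions $M$ and $e^{-h_\eps}$. On $[0,T]$ we have
\[
dq=N(da+M\,d\eta),\qquad dp_\eps=e^{-h_\eps}(da+\eps\,d\eta).
\]

If $\Gamma$ satisfies \eqref{eq:pi} with no excess hazard, then $\tau_a(x)$ has law $q$ under $\Gamma$ and law $p_0$ under $\Gamma_0$. Hence $I(\pi)\ge R(q\|p_0)$. For $\eps>0$ the density $dq/dp_\eps$ is bounded. The measure with density $(dq/dp_\eps)(\tau_{h_\eps}(x))$ with respect to $\Gamma_0$ satisfies \eqref{eq:pi} with excess hazard $\eps\eta$. Therefore
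\[
\bar I(\pi)\le R(q\|p_\eps)+\eps S(\eta)<\infty .
\]
If $R(q\|p_0)=\infty$, we are done. Otherwise $d\eta=\rho\,da$ for some density $\rho$, and
\[
R(q\|p_0)-R(q\|p_\eps)=\int\log\frac{dp_\eps}{dp_0}\,dq\ge N\int_0^T\log(1+\eps\rho)\,da-\eps\eta(T).
\]
After division by $\eps$, the right side converges to $(N-1)\eta(T)>S(\eta)$ as $\eps\downarrow0$, by monotone convergence. So $\bar I(\pi)<I(\pi)$.

The last assertion of the theorem follows from (a), (b) and the uniqueness of rate functions.
\end{proof}

\section{Brownian particles}\label{sec:BM}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Write $Y=Y_1$, and let $e$ be a unit vector. Recall that $\Ebf\exp(\eps\sup_t\|Y(t)\|^2)<\infty$ for small $\eps$. This gives \eqref{eq:all} when $c=0$, and \eqref{eq:loc} when $c<\infty$. Part (a) follows from Theorem \ref{thm:sharp}. For (b) it suffices to prove \eqref{eq:Squad}, since that formula and Lemma \ref{lem:moments}(a) show that \eqref{eq:all} fails.

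\emph{Upper bound in \eqref{eq:Squad}.} Let $f\in\Kmc$, and let $\phi$ be absolutely continuous with $\phi(0)=0$ and $\dot\phi\in L^2$. Apply \eqref{eq:nuineq} to the law of $(Y+N\phi(\cdot\wedge t)e,\,t)$, whose first marginal has relative entropy $\frac{N^2}2\int_0^t\dot\phi^2ds$. Dividing by $N^2$ and letting $N\to\infty$ gives
\begin{equation}\label{eq:CM}
c\int_0^tf\phi^2\,ds\le\frac12\int_0^t\dot\phi^2\,ds,\qquad t\le T .
\end{equation}
Let $(r,v)$ be as in the theorem, with $v\in L^2$. We show that $c\int fr^2dt\le\frac12\int v^2dt$. Replacing $(r,v)$ by $(r+\eps t,\,v+\eps)$ and letting $\eps\to0$ at the end, we may assume $r(t)\ge\eps t$. Define
\[
\phi(t)\doteq\exp\Big(-\int_t^T\frac vr\,ds\Big),\qquad M\doteq(r/\phi)^2 .
\]
Since $r(t)\le\int_0^tv\,ds$, the integral of $v/r$ diverges at $0$, so $\phi(0)=0$. Since $dr\le v\,dt$, the function $M$ is nonincreasing on $(0,T]$, and $M(T)>0$. Also $M\dot\phi^2=v^2$, so $\dot\phi\in L^2$. There is a $\sigma$-finite measure $\varsigma$ on $(0,T]$ with $\varsigma([s,T])=M(s)$ for a.e.\ $s$. Integrating \eqref{eq:CM} against $\varsigma(dt)$ gives
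\[
c\int_0^Tfr^2\,ds=c\int_0^TfM\phi^2\,ds\le\frac12\int_0^TM\dot\phi^2\,ds=\frac12\int_0^Tv^2\,ds .
\]

\emph{Lower bound in \eqref{eq:Squad}.} Suppose $S(\eta)<\infty$, so that $\eta$ is finite. By Proposition \ref{prop:dual} and a diagonal argument, there are $\alpha_k\to0$ and $\nu_k\in\Nmc$ with
\[
\eta_k\doteq\alpha_k\eta_{\nu_k}\to\eta,\qquad\limsup_k\alpha_kR((\nu_k)_{(1)}\|m)\le S(\eta).
\]
By F\"ollmer's theorem \cite{Fol,Leh}, under $\nu_k$ we can write $\omega_t=W_t+\int_0^tu_sds$, where $W$ is a Brownian motion and $\frac12\Ebf^{\nu_k}\int_0^T\|u_s\|^2ds=R((\nu_k)_{(1)}\|m)$. Define $r_k,v_k\geq0$ by
\[
r_k(t)^2\doteq c\alpha_k\Ebf^{\nu_k}\Big[\Big\|\int_0^tu_sds\Big\|^2\one_{\{t<\sigma\}}\Big],\qquad
v_k(t)^2\doteq c\alpha_k\Ebf^{\nu_k}\|u_t\|^2 .
\]
Then $r_k(0)=0$, and Minkowski's inequality gives $r_k(t)-r_k(s)\le\int_s^tv_k$ for $s<t$. Along a subsequence, $v_k\to v$ weakly in $L^2$, and by Helly's theorem $r_k\to r$ pointwise and boundedly. The limits satisfy the same constraints, and $\frac1{2c}\int_0^Tv^2dt\le S(\eta)$.

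For each $\eps>0$ there is $C_\eps$ with $|\zeta(w+z)-c\|z\|^2|\le\eps c\|z\|^2+C_\eps(1+\|w\|^2)$ for all $w,z$. Hence
\[
|\dot\eta_k-r_k^2|\le\eps r_k^2+C_\eps\alpha_k(1+dT).
\]
It follows that $\eta(t)=\int_0^tr^2ds$, which completes the proof of (b).

(c) Suppose $f$ is positive somewhere, so that $f\ge\eps>0$ on some interval $[s,t]$ with $s<t$. Take a smooth $\phi$ that vanishes on $[0,s]$ and is positive on $(s,t]$. By the Cameron--Martin formula, the event $\{\sup_u\|Y(u)-N\phi(u)e\|\le1\}$ has probability at least $e^{-CN^2}$ for $N\ge1$. On this event $Z_f\ge-C'+\eps\int_s^t\zeta(Y(u))du$, and this lower bound is of larger order than $N^2$, uniformly on the event. So $f\notin\Kmc$. Thus $\Kmc$ contains only nonpositive functions, and $S\equiv0$. By Lemma \ref{lem:moments}(b), condition \eqref{eq:loc} fails, and Theorem \ref{thm:sharp}(a) applies.
\end{proof}

\section{Proofs for state-dependent killing}\label{sec:kernel}

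\subsection{Proof of Theorem \ref{thm:kernel}}

Lemma \ref{lem:compare} is not available here, so we work with killing times. Let $\Tmb\doteq[0,T]\cup\{\infty\}$, with $\infty$ isolated. Let $\tau_i\in\Tmb$ be the killing time of particle $i$, and let $Q^n$ be the empirical measure of the pairs $(Y_i,\tau_i)$. For $Q\in\Pmc(\Wmc\times\Tmb)$ put
\[
\pi_Q(t)\doteq\int\delta_{\omega_t}\one_{\{\tau>t\}}dQ,\quad
k_Q(t,y)\doteq\lan\kappa(y,\cdot),\pi_Q(t)\ran,\quad
H_Q(\omega,t)\doteq\int_0^{t\wedge T}k_Q(s,\omega_s)\,ds .
\]
Let $V(\omega,\omega')\doteq\int_0^T\kappa(\omega_s,\omega'_s)ds$, and suppose $R(Q_{(1)}\|m)<\infty$. By \eqref{eq:entropy} and \eqref{eq:kmom}, $V$ is integrable under $Q_{(1)}\otimes Q_{(1)}$ and under $m\otimes Q_{(1)}$, and $V(\omega,\omega)$ is integrable under $Q_{(1)}$. Let $P_Q$ be the image of $\Gamma_0$ under the map
\[
\Phi_Q(\omega,x)\doteq\big(\omega,\tau_{H_Q(\omega,\cdot)}(x)\big),
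\]
and put $\Jmc(Q)\doteq R(Q\|P_Q)$. If $R(Q_{(1)}\|m)=\infty$, put $\Jmc(Q)\doteq\infty$.

We prove that $Q^n$ satisfies the LDP with rate function $\Jmc$. This suffices, for two reasons. First, if $\Jmc(Q)<\infty$, then $\tau$ has no atom in $[0,T]$ under $Q$. As in Lemma \ref{lem:cont}(b), the map $Q'\mapsto\pi_{Q'}$ is then continuous at $Q$ in the uniform topology, so (F2) applies. Second, $\Phi_Q$ depends only on $\pi_Q$, and
\[
R(Q\|P_Q)=\min\{R(\Gamma\|\Gamma_0):\Gamma\circ\Phi_Q^{-1}=Q\}.
\]
Hence the contracted rate function is $I_\kappa$.

\medskip
\emph{Upper bound.} Let $\Xi^n$ be the empirical measure of the triples $(Y_i,X_i,\tau_i)$. It is exponentially tight by (F3), since $\Tmb$ is compact. Suppose $Q^n$ has decay rate $c<\infty$ at $Q$. By exponential tightness and a finite covering argument, $\Xi^n$ has decay rate at most $c$ at some $\Xi$ whose $(\omega,\tau)$-marginal is $Q$. The $(\omega,x)$-marginal $\Gamma$ of $\Xi$ satisfies $R(\Gamma\|\Gamma_0)\le c$ by (F3). It remains to show that $Q=\Gamma\circ\Phi_Q^{-1}$.

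For a measure $\Xi'$ with $(\omega,\tau)$-marginal $Q'$, define
\[
\Delta_\kappa(\Xi')\doteq\int1\wedge\Big(|H_{Q'}(\omega,\tau)-x|\one_{\{\tau\le T\}}+(H_{Q'}(\omega,T)-x)^+\one_{\{\tau=\infty\}}\Big)d\Xi' .
\]
Then $\Delta_\kappa(\Xi^n)=0$. For $\eps>0$ choose a bounded continuous kernel $\kappa_\eps\ge0$ such that
\[
\Ebf\,e^{V_\eps(Y_1,Y_2)/\eps}\le2,\qquad V_\eps(\omega,\omega')\doteq\int_0^T|\kappa-\kappa_\eps|(\omega_s,\omega'_s)\,ds .
\]
To do so, truncate $\kappa$ using \eqref{eq:kmom}, and approximate the truncation in $L^1(\int_0^Tm_s\otimes m_s\,ds)$ by continuous functions with the same bound. The functional $\Delta_{\kappa_\eps}$ is continuous, and
\begin{equation}\label{eq:defect}
|\Delta_\kappa(\Xi')-\Delta_{\kappa_\eps}(\Xi')|\le\int V_\eps\,d(\Xi'_{(1)}\otimes\Xi'_{(1)}).
\end{equation}

For $\Xi'=\Xi^n$, the right side is at most $U_n+n^{-2}\sum_iV_\eps(Y_i,Y_i)$, where $U_n$ is the average of $V_\eps(Y_i,Y_j)$ over $i\ne j$. The diagonal term is superexponentially small by \eqref{eq:kmom}. Following Hoeffding \cite{Hoe}, write $U_n$ as an average, over permutations, of means of $\lfloor n/2\rfloor$ i.i.d.\ terms. Jensen's inequality gives $\Ebf\exp(\lfloor n/2\rfloor U_n/\eps)\le2^{\lfloor n/2\rfloor}$. Therefore
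\[
\limsup_{n\to\infty}\frac1n\log\Pbf\big(\Delta_{\kappa_\eps}(\Xi^n)>2\sqrt\eps\big)\le-\frac12\big(\eps^{-1/2}-\log2\big).
\]
For small $\eps$ the right side is less than $-c$, and so $\Delta_{\kappa_\eps}(\Xi)\le2\sqrt\eps$. By \eqref{eq:defect} and \eqref{eq:entropy},
\[
\Delta_\kappa(\Xi)\le2\sqrt\eps+\eps(2c+\log2).
\]
Thus $\Delta_\kappa(\Xi)=0$. Since $\Gamma\ll\Gamma_0$, a.s.\ $x$ is neither $H_Q(\omega,T)$ nor a flat level of $H_Q(\omega,\cdot)$. It follows that $(\omega,\tau)=\Phi_Q(\omega,x)$ $\Xi$-a.s. Hence $\Jmc(Q)\le R(\Gamma\|\Gamma_0)\le c$.

\medskip
\emph{Lower bound.} Let $\Jmc(Q)<\infty$ and let $U\ni Q$ be open. Let $\mathfrak l$ be Lebesgue measure on $[0,T]$ plus a unit mass at $\infty$. Given the paths, the system is a pure death process in which particle $i$, while alive, dies at rate
\[
k^n_i(t)\doteq\frac1n\sum_{j=1}^n\kappa(Y_i(t),Y_j(t))\one_{\{\tau_j\ge t\}} .
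\]
Thus the law of $(Y_i,\tau_i)_{i\le n}$ and the measure $P_Q$ have the respective densities
\begin{equation}\label{eq:dens}
\prod_{i=1}^nk^n_i(\tau_i)^{\one_{\{\tau_i\le T\}}}e^{-H_{Q^n}(Y_i,\tau_i)}
\qquad\text{and}\qquad
k_Q(\tau,\omega_\tau)^{\one_{\{\tau\le T\}}}e^{-H_Q(\omega,\tau)}
\end{equation}
with respect to $(m\otimes\mathfrak l)^{\otimes n}$ and $m\otimes\mathfrak l$.

Fix $\eps\in(0,1)$. Let $k_{Q,N}$ be defined like $k_Q$, with $\kappa\wedge N$ in place of $\kappa$, and set
\[
B_N\doteq\big\{\tau\le T,\ k_{Q,N}(\tau,\omega_\tau)<\max\{(1-\eps)k_Q(\tau,\omega_\tau),\,1/N\}\big\}.
\]
Since $Q\ll P_Q$, we have $0<k_Q(\tau,\omega_\tau)<\infty$ $Q$-a.s.\ on $\{\tau\le T\}$. Hence $w_N\doteq Q(B_N)\to0$. Let $Q_N$ be obtained from $Q$ by replacing $\tau$ with $\infty$ on $B_N$. This can only increase the killing rates, so $k_{Q_N,N}\ge k_{Q,N}$. Also $Q_N\in U$ for large $N$.

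Split $Q_N$ into the parts that come from $B_N$ and from its complement. Convexity and \eqref{eq:dens} give
\[
R(Q_N\|P_Q)\le\Jmc(Q)-w_N\log w_N-(1-w_N)\log(1-w_N)+\int_{B_N}H_Q(\omega,T)\,dQ .
\]
By the integrability of $V$, as $N\to\infty$,
\begin{equation}\label{eq:QN}
\limsup R(Q_N\|P_Q)\le\Jmc(Q),\qquad\int(H_{Q_N}-H_Q)(\omega,\tau)\,dQ_N\to0 .
\end{equation}

Now sample the pairs $(Y_i,\tau_i)$ independently from $Q_N$. Condition on one pair with $\tau_i\le T$. It lies outside $B_N$, so $k_{Q,N}(\tau_i,Y_i(\tau_i))\ge1/N$. Apply Hoeffding's inequality to the terms $j\ne i$ of $k_i^n(\tau_i)$, truncated at $N$. Outside an event whose probability is exponentially small in $n$, uniformly in the pair, we get
\[
k^n_i(\tau_i)\ge(1-\eps)k_{Q,N}(\tau_i,Y_i(\tau_i))\ge(1-\eps)^2k_Q(\tau_i,Y_i(\tau_i)).
\]
So with probability tending to one this holds for all $i$ with $\tau_i\le T$. On that event, by \eqref{eq:dens}, $n^{-1}$ times the logarithm of the likelihood ratio of $Q_N^{\otimes n}$ to the true law is at most
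\[
\frac1n\sum_{i=1}^n\log\frac{dQ_N}{dP_Q}(Y_i,\tau_i)-2\log(1-\eps)+\frac1n\sum_{i=1}^n(H_{Q^n}-H_Q)(Y_i,\tau_i).
\]
By the laws of large numbers for sums and for $U$-statistics, this converges in probability to
\[
R(Q_N\|P_Q)-2\log(1-\eps)+\int(H_{Q_N}-H_Q)\,dQ_N .
\]
Moreover $Q^n\to Q_N\in U$. Change measure as in \eqref{eq:tilt}, let $N\to\infty$ using \eqref{eq:QN}, and then let $\eps\to0$. This gives $\liminf\frac1n\log\Pbf(Q^n\in U)\ge-\Jmc(Q)$. The LDP follows from (F1).\qed

\subsection{Proof of Proposition \ref{prop:counter}}

In Section \ref{sec:lower} the exceptional particles formed a small positive fraction of the system. We construct a kernel for which a single exceptional particle is effective, while many of them destroy one another.

Fix a large integer $R$ and a unit vector $e$. For $k\ge1$ let
\[
R_k\doteq R^{4^k},\qquad n_k\doteq R_k^3,\qquad M_k\doteq(2^{k+6}n_k)^2,
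\]
and let $D_k$ be the closed unit ball centered at $R_ke$. Take $R$ so large that $Y_1$ visits $\bigcup_kD_k$ during $[0,2]$ with probability at most $1/10$. Define
\[
\kappa(y,y')\doteq\one_{\{y\ne y'\}}\sum_{k\ge1}\big(n_k+M_k\one_{D_k}(y)\big)\one_{D_k}(y').
\]
This kernel is locally bounded. Note that distinct particles occupy distinct positions at a.e.\ time.

\emph{The sizes $n=n_k$.} Consider the following four independent events.
\begin{itemize}
\item The path $Y_1$ stays in $D_k$ throughout $[1,2]$. This has probability at least $e^{-CR_k^2}=e^{-o(n)}$.
\item $X_1>2\max_{j<k}(n_j+M_j)$. This has probability $e^{-o(n)}$, since $M_{k-1}=4^{k+5}R_k^{3/2}$.
\item No other particle visits $\bigcup_{j\ge k}D_j$. This has probability tending to one.
\item At most $n/2-1$ other particles have $X_i>1$. This also has probability tending to one.
\end{itemize}
On their intersection, particle $1$ survives to time $2$. It exposes every other particle to a killing rate of at least $1$ during $[1,2]$. Thus
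\begin{equation}\label{eq:sub1}
\Pbf\big(\mu^n(2)(\Rmb^d)\le1/2\big)=e^{-o(n)}\qquad\text{along }n=n_k .
\end{equation}

\emph{The sizes $n=R_k^4$.} Here $R_{k+1}^2=n^2$. Outside an event of exponentially small probability, no particle visits $\bigcup_{j>k}D_j$, and $\sum_iX_i\le2n$. Let $N_j(t)$ be the number of living particles in $D_j$. The hazard that a particle accumulates while alive is at most its threshold. Summing over the particles gives
\[
\frac{M_j}n\int_0^2N_j(N_j-1)\,dt\le\sum_{i=1}^nX_i\le2n .
\]
Since $N_j\le1+\sqrt{N_j(N_j-1)}$, the Cauchy--Schwarz inequality gives
\[
\sum_{j\le k}\frac{n_j}n\int_0^2N_j\,dt\le\sum_{j\le k}\Big(\frac{2n_j}n+\frac{2n_j}{\sqrt{M_j}}\Big)\le\frac1{10}
\]
for large $k$. So every particle that avoids $\bigcup_jD_j$ and has $X_i>1/10$ survives. These events are i.i.d.\ in $i$, with probability at least $0.9\,e^{-0.1}>3/4$. Hence, for some $c>0$ and all large $k$,
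\begin{equation}\label{eq:sub2}
\Pbf\big(\mu^n(2)(\Rmb^d)<3/4\big)\le e^{-cn}\qquad\text{along }n=R_k^4 .
\end{equation}

The total mass at time $2$ is continuous on $\Dmc_w$. If an LDP held, \eqref{eq:sub1} would force the rate function to have infimum zero on the closed set $\{\pi(2)(\Rmb^d)\le1/2\}$. The lower bound for the larger open set $\{\pi(2)(\Rmb^d)<3/4\}$ would then contradict \eqref{eq:sub2}.\qed

\end{document}
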